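\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Spectral gaps for periodic magnetic wells]
{A short proof of the existence of spectral gaps for periodic
Schr\"odinger operators with magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Helffer and Kordyukov proved that the number of spectral gaps of a
periodic Schr\"odinger operator with magnetic wells tends to infinity
in the semiclassical limit. We give a short, self-contained proof.
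Their construction of an approximate resolvent is replaced by
multiplication by one explicit cut-off function, and the lower bound
for the magnetic energy is obtained by one integration by parts.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a connected, noncompact Riemannian manifold of dimension
$n\geq 2$ with $H^1(M,\R)=0$, on which a discrete group $\Gamma$ acts
by isometries, properly discontinuously and with compact quotient. Let
$\bA$ be a smooth real $1$-form whose magnetic field $\bB=d\bA$ is
$\Gamma$-invariant. We study, for small $h>0$, the operator
\[
H^h=(ih\,d+\bA)^*(ih\,d+\bA)
\]
in $L^2(M)$. Since $M$ is complete, $H^h$ is essentially self-adjoint
on $C^\infty_c(M)$ \cite[Theorem 1.1]{Sh}.

Write $\bB_x(X,Y)=g_x(B(x)X,Y)$, so that $B(x)$ is a skew-symmetric
endomorphism of $T_xM$. If $\pm i\mu_j(x)$, with $\mu_j(x)>0$, are its
nonzero eigenvalues, the intensity of the field is
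\[
b(x)=\Tr^+(B(x))=\sum_j\mu_j(x)
=\tfrac12\Tr\big[(B(x)^*B(x))^{1/2}\big].
\]
This function is continuous and $\Gamma$-invariant. Put $b_0=\min b$.
The presence of magnetic wells is expressed by the hypothesis that
\begin{equation}\label{e:wells}
b\geq b_0+\epsilon_0\quad\text{on }\partial\cF
\end{equation}
for some $\epsilon_0>0$ and some fundamental domain $\cF$. As usual,
$\cF$ is relatively compact, the translates of its interior are
pairwise disjoint, and those of its closure cover $M$. For
$0<\epsilon\leq\epsilon_0$, the set
\[
U_\epsilon=\{x\in\overline{\cF}: b(x)<b_0+\epsilon\}
\]
is then an open subset of the interior of $\cF$, and
$\{b<b_0+\epsilon\}$ is the disjoint union of the sets
$\gamma U_\epsilon$, $\gamma\in\Gamma$.

A \emph{gap} of a self-adjoint operator $T$ is a bounded connected
component of $\R\setminus\sigma(T)$, where $\sigma(T)$ is the spectrum.

\begin{thm}\label{t:main}
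Assume \eqref{e:wells}. Let $b_0\leq\alpha<\beta\leq b_0+\epsilon_0$
and $N\in\N$. For all sufficiently small $h>0$, the interval
$[h\alpha,h\beta]$ contains at least $N$ gaps of $H^h$. In particular,
so does $[0,h(b_0+\epsilon_0)]$.
\end{thm}

This theorem is due to Helffer and Kordyukov. Its last assertion is the
main result of \cite{HK1}, where it is proved under an additional
assumption on the variation of $b$ in the region where $B$ has locally
constant rank. They removed that assumption in \cite{HK2} and treated
arbitrary intervals in \cite{HK3}; see also the survey \cite{HK4}.

We keep the outline of their argument. Below the top of the barriers,
the spectrum of $H^h$ is exponentially close to that of a Dirichlet
problem in one cell, which has only polynomially many eigenvalues in
this range. So the spectrum has very small measure there. On the other
hand, it comes within $o(h)$ of every value of $hb$. These two facts
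force many gaps.

The main work lies in the first fact, Theorem~\ref{t:loc} below. In
\cite{HK1} it is proved by estimating Dirichlet resolvents in weighted
spaces, first outside the wells and then inside them, and by gluing
these resolvents into an approximate inverse of $H^h-z$. The later
proofs \cite{HK2,HK3} quote this result. Here we take an approximate
eigenfunction $u$ of $H^h$ and a periodic cut-off function $\chi$ equal
to $1$ on the wells, and form
\[
v=\big(1-e^{-c\chi/\sqrt h}\big)u .
\]
This function is supported in $\supp\chi$. The discarded part $u-v$ is
exponentially small on the wells by its very definition, and two
elementary inequalities show that, for small $c$, it is exponentially
small in the graph norm on all of $M$. Thus $v$ is an approximate
eigenfunction of the decoupled wells. No resolvent, exterior Dirichlet
problem or Agmon distance is needed.

The earlier proofs also rely on three results of Helffer and Mohamed:
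a lower bound for the magnetic energy with remainder $O(h^{5/4})$,
quasimodes with error $O(h^{4/3})$, and an eigenvalue count
\cite[Theorems 3.1 and 2.2, Lemma 4.2]{HM}. In the first two, an error
$o(h)$ is enough, and this allows us to include short proofs of all
three. Apart from essential self-adjointness and basic spectral theory,
we use only Weyl's bound: on a fixed relatively compact open set, the
Dirichlet Laplacian has $O(\Lambda^{n/2})$ eigenvalues below $\Lambda$
as $\Lambda\to\infty$.

The tools have well-known sources. Conjugation by a small exponential
weight is the method of Combes and Thomas \cite{CT}; see also Agmon
\cite{Ag}. For finitely many wells, comparing spectra by cutting off
eigenfunctions goes back to Helffer and Sj\"ostrand \cite{HS}.
Infinitely many electric wells were treated in \cite{BCD,Ca}, and a
weaker form of Theorem~\ref{t:loc} is due to Nakamura \cite{Na}. Our
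proof of the lower bound is a variant of the classical commutator
argument; see \cite{AHS,HM88} and \cite[Section 4.3]{CdVT}. Its
multiplier is a regularization of the almost complex structure
$B(B^*B)^{-1/2}$ that is used for nondegenerate fields, for instance
in \cite{MM}.

\section{Proof of the main theorem}\label{s:main}
It is convenient to divide the energy by $h$. We put
\[
\nabla=h^{-1/2}(ih\,d+\bA),\qquad P=\nabla^*\nabla=h^{-1}H^h,
\]
and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner
product. Constants never depend on $h$.

Fix $0<\epsilon_1<\epsilon_2<\epsilon_0$, and let $E=b_0+\epsilon_1$
and $U=U_{\epsilon_2}$. Let $P_U$ be the Dirichlet realization of $P$
in $U$, that is, the Friedrichs extension from $C^\infty_c(U)$. Since
$\bA$ is bounded on $U$, its form domain is $H^1_0(U)$ and its spectrum
is discrete. Let $m(h)$ be the number of its eigenvalues in $[0,E+1]$.
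On the span of the corresponding eigenfunctions we have, for $h\leq1$,
\[
h\|du\|\leq \sqrt h\,\|\nabla u\|+\sup_U|\bA|\,\|u\|\leq C\|u\| .
\]
By the min-max principle, the Dirichlet Laplacian on $U$ has at least
$m(h)$ eigenvalues in $[0,C^2h^{-2}]$. Weyl's bound therefore gives
\begin{equation}\label{e:count}
m(h)=O(h^{-n}).
\end{equation}

The next statement is the localization theorem of \cite{HK1}. We prove
it in Section~\ref{s:loc}.

\begin{thm}\label{t:loc}
Assume \eqref{e:wells}. There is $c>0$ such that, for all sufficiently
small $h$,
\[
\dist(\lambda,\sigma(P_U))\leq 8e^{-c/\sqrt h}
\quad\text{for every }\lambda\in\sigma(P)\cap[0,E].
\]
\end{thm}

Together with \eqref{e:count}, it bounds the Lebesgue measure of the
spectrum:
\begin{equation}\label{e:measure}
\big|\sigma(P)\cap[0,E]\big|=O\big(h^{-n}e^{-c/\sqrt h}\big),
\qquad h\to0 .
\end{equation}
It remains to produce points of the spectrum.

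\begin{prop}\label{p:modes}
For each $y\in M$, $\dist(b(y),\sigma(P))\to0$ as $h\to0$.
\end{prop}

\begin{proof}
Take coordinates $x$ centered at $y$ with $g_{jk}(0)=\delta_{jk}$, and
let $B$ denote the matrix of $B(y)$. The form
$\bA_0=\frac12\sum_j(Bx)_j\,dx_j$ has the same differential as $\bA$ at
$0$. Hence the first order Taylor polynomial of $\bA-\bA_0$ is closed,
and $\bA-d\theta=\bA_0+O(|x|^2)$ for a real polynomial $\theta$. In the
variable $z=x/\sqrt h$, the coefficients of
$e^{-i\theta/h}Pe^{i\theta/h}$ thus converge, locally uniformly as
$h\to0$, to those of
\[
L=\sum_j\big(i\partial_{z_j}+\tfrac12(Bz)_j\big)^2
=-\Delta_z+i(Bz)\cdot\partial_z+\tfrac14|Bz|^2 .
\]
Using $e^{i\theta(x)/h}F(x/\sqrt h)$ as a test function, with a fixed
nonzero $F\in C^\infty_c(\R^n)$, we obtain
\begin{equation}\label{e:model}
\limsup_{h\to0}\,\dist(b(y),\sigma(P))
\leq\frac{\|(L-b(y))F\|}{\|F\|}.
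\end{equation}

Let $S=(B^*B)^{1/2}$ and $G(z)=\exp(-\frac14 Sz\cdot z)$. As $S$
commutes with $B$, we have $Bz\cdot Sz=0$. Also $|Sz|=|Bz|$. It follows
that $LG=\frac12(\Tr S)G=b(y)G$. Take $F(z)=\rho(z/R)G(z)$, where
$R\geq1$ and $\rho\in C^\infty_c(\R^n)$ equals $1$ near $0$. Then
$(L-b(y))F$ is supported in a ball of radius $CR$ and is bounded by
$CR^{-1}(1+|Sz|)G$. Now $G$ is constant along $\ker B$ and Gaussian in
the orthogonal directions. With $k=\dim\ker B$, this gives
\[
\|F\|\geq C^{-1}R^{k/2},\qquad \|(L-b(y))F\|\leq CR^{k/2-1}.
\]
Let $R\to\infty$ in \eqref{e:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $M$ is connected and noncompact, $\partial\cF$ is nonempty, and
by \eqref{e:wells} the function $b$ takes every value in
$[\alpha,\beta]$.\footnote{Connectedness of $M$ is needed only here.
The additional assumption of \cite{HK1} provides by itself an interval
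of values of $b$ in $[b_0,b_0+\epsilon_0]$.} Choose disjoint closed
intervals $I_0<I_1<\dots<I_{2N}$ of positive length in
$(\alpha,\beta)$, and then $\epsilon_1$ so that they lie in $[0,E]$.
For all small $h$, each $I_j$ meets $\sigma(P)$, by
Proposition~\ref{p:modes} applied to its midpoint. Each also meets the
complement of $\sigma(P)$, by \eqref{e:measure}. So we can pick
$t_j\in I_j$ with $t_j\in\sigma(P)$ exactly when $j$ is even. The points
$t_1,t_3,\dots,t_{2N-1}$ lie in $N$ distinct gaps of $P$, all contained
in $(t_0,t_{2N})$. Since $H^h=hP$, the theorem follows.
\end{proof}

\section{Exponential localization of the spectrum}\label{s:loc}
We first prove two inequalities for the norm
$\|f\|_1=\|f\|+\|\nabla f\|$, and then combine them. The pointwise
scalar product of forms, extended complex bilinearly, is denoted by
$\langle\cdot,\cdot\rangle$. Note that smooth $\Gamma$-invariant
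functions and forms are bounded, since $M/\Gamma$ is compact.

\subsection{Exponential weights}

\begin{lem}\label{l:weight}
Let $\chi$ be a smooth, real, $\Gamma$-invariant function. There is
$C_1\geq1$ with the following property. If $c,h\in(0,1]$,
$\lambda\in\R$, $u\in C^\infty_c(M)$, $w=e^{-c\chi/\sqrt h}$ and
$f=wu$, then
\[
\|(P-\lambda)f\|\leq\|w(P-\lambda)u\|+C_1c\,\|f\|_1 .
\]
\end{lem}

\begin{proof}
We have $w\nabla w^{-1}=\nabla+ic\,d\chi$ and
$w\nabla^*w^{-1}=\nabla^*+ic\langle d\chi,\cdot\rangle$. Composing these
operators and applying the result to $f$ gives
\[
wPu=Pf+2ic\langle d\chi,\nabla f\rangle
+\big(c\sqrt h\,d^*d\chi-c^2|d\chi|^2\big)f .
\]
Both $d\chi$ and $d^*d\chi$ are bounded.
\end{proof}

\subsection{Estimates away from the wells}

\begin{lem}\label{l:lower}
Let $\delta>0$. For all sufficiently small $h$,
\[
\int_M(b-\delta)|f|^2\,dx\leq\|\nabla f\|^2,\qquad f\in C^\infty_c(M).
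\]
\end{lem}

\begin{proof}
Write $\nabla f=\xi+i\eta$ with real $1$-forms $\xi$ and $\eta$. In the
identity
\[
\sqrt h\,d(\bar f\,\nabla f)
=ih\,d\bar f\wedge df+d|f|^2\wedge\bA+|f|^2\bB,
\]
the first two terms on the right add up to
$i\,\overline{\nabla f}\wedge\nabla f=-2\,\xi\wedge\eta$. Hence
\begin{equation}\label{e:curv}
|f|^2\bB=2\,\xi\wedge\eta+\sqrt h\,d(\bar f\,\nabla f).
\end{equation}
Put $s=\delta/n$ and $J=B(B^*B+s^2)^{-1/2}$. Whatever the rank of $B$,
this endomorphism of $TM$ is smooth, $\Gamma$-invariant and
skew-symmetric, with operator norm at most $1$. The $2$-form
$\omega=g(J\cdot,\cdot)$ therefore satisfies
\[
2|\langle\xi\wedge\eta,\omega\rangle|\leq2|\xi||\eta|\leq|\nabla f|^2 .
\]
Moreover,
\[
\langle\bB,\omega\rangle=\tfrac12\Tr(B^*J)
=\sum_j\frac{\mu_j^2}{(\mu_j^2+s^2)^{1/2}}
\geq\sum_j(\mu_j-s)\geq b-\frac\delta2 .
\]
Pair \eqref{e:curv} with $\omega$ and integrate, moving $d$ onto
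$\omega$ in the last term. With $C=\sup|d^*\omega|$, we get
\[
\int_M\Big(b-\frac\delta2\Big)|f|^2\,dx
\leq\|\nabla f\|^2+C\sqrt h\,\|f\|\,\|\nabla f\| .
\]
If $\|\nabla f\|^2\geq(\max b)\|f\|^2$, there is nothing to prove.
Otherwise the last term is at most $C(h\max b)^{1/2}\|f\|^2$, which
does not exceed $\frac\delta2\|f\|^2$ for small $h$.
\end{proof}

From now on, let
\[
\delta=(\epsilon_2-\epsilon_1)/3,\qquad K=\{x\in M: b(x)\leq E+2\delta\}.
\]

\begin{cor}\label{c:away}
There is $C_2\geq1$ such that, for all sufficiently small $h$, all
$\lambda\in[0,E]$ and all $f\in C^\infty_c(M)$,
\[
\|f\|_1\leq C_2\big(\|(P-\lambda)f\|+\|f\|_{L^2(K)}\big).
\]
\end{cor}

\begin{proof}
Since $b\geq0$, we have
$b-\delta-\lambda\geq\delta-(E+2\delta)\mathbf 1_K$ on $M$. By
Lemma~\ref{l:lower},
\[
\delta\|f\|^2\leq((P-\lambda)f,f)+(E+2\delta)\|f\|^2_{L^2(K)},
\]
and so $\delta\|f\|\leq\|(P-\lambda)f\|+(E+2\delta)\|f\|_{L^2(K)}$. The
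bound for $\nabla f$ now follows from
$\|\nabla f\|^2\leq\|(P-\lambda)f\|\,\|f\|+E\|f\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:loc}}
The set $K\cap\overline\cF$ is compact and contained in $U$. Take a
function in $C^\infty_c(U)$ with values in $[0,1]$ that equals $1$ on
this set, and let $\chi$ be the sum of its translates. Then $\chi$ is
smooth and $\Gamma$-invariant, $\chi\geq0$, $\chi=1$ on $K$, and
$\supp\chi\subset\bigcup_\gamma\gamma U$. With the constants of
Lemma~\ref{l:weight} and Corollary~\ref{c:away}, put
\[
c=\frac1{2C_1C_2},\qquad \tau=e^{-c/\sqrt h}.
\]

Let $h$ be small and $\lambda\in\sigma(P)\cap[0,E]$. As $C^\infty_c(M)$
is a core for $P$, it contains a function $u$ with $\|u\|=1$ and
$\|(P-\lambda)u\|\leq\tau$. Let $f=e^{-c\chi/\sqrt h}u$. The weight is
at most $1$ on $M$ and equals $\tau$ on $K$, so Lemma~\ref{l:weight}
and Corollary~\ref{c:away} give
\[
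\|(P-\lambda)f\|\leq\tau+\frac{\|f\|_1}{2C_2},\qquad
\|f\|_1\leq C_2\big(\|(P-\lambda)f\|+\tau\big).
\]
Hence $\|(P-\lambda)f\|\leq3\tau$ and $\|f\|\leq4C_2\tau$. For small
$h$, the function $v=u-f$ thus satisfies
\begin{equation}\label{e:v}
\|v\|\geq\tfrac12,\qquad\|(P-\lambda)v\|\leq4\tau .
\end{equation}
Since $v$ vanishes wherever $\chi$ does, it is a finite sum
$\sum_\gamma v_\gamma$ with $v_\gamma\in C^\infty_c(\gamma U)$.

Finally, $\gamma^*\bA-\bA$ is closed and $H^1(M,\R)=0$, so
$\gamma^*\bA-\bA=d\theta_\gamma$ for a real function $\theta_\gamma$.
The magnetic translation $T_\gamma=e^{-i\theta_\gamma/h}\gamma^*$ is
unitary, commutes with $P$, and maps $C^\infty_c(\gamma U)$ to
$C^\infty_c(U)$. The sets $\gamma U$ being disjoint, the spectral
theorem for $P_U$ yields
\[
\|(P-\lambda)v\|^2=\sum_\gamma\|(P_U-\lambda)T_\gamma v_\gamma\|^2
\geq\dist(\lambda,\sigma(P_U))^2\,\|v\|^2 .
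\]
By \eqref{e:v}, $\dist(\lambda,\sigma(P_U))\leq8\tau$. \qed

\end{document}
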